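\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oK}{{\overline{K}}}
\newcommand{\oF}{{\overline{F}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
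\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title{The Hilbert property for Fano varieties\\ of coindex at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjectures of Campana and of Corvaja and Zannier predict that a smooth Fano variety over a finitely generated field of characteristic zero has the Hilbert property after a finite extension of the ground field. We prove this for every smooth Fano threefold that is not a sextic double solid. More generally, we prove it for every smooth Fano variety of dimension $n\ge 3$ and index at least $n-2$ that is not a sextic double cover of $\Pp^n$. This includes all smooth quartic hypersurfaces and all del Pezzo varieties of degree one in these dimensions. The results come from a criterion, valid in any dimension, for varieties with several rational fibrations in curves of genus at most one. Its hypothesis is purely geometric, and the potential density of rational points is part of its conclusion.
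\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Previous work}

Thin sets turn Hilbert's irreducibility theorem into a property that a variety may or may not have (cf. \cite[Chapter 3]{Ser}). Corvaja and Zannier \cite{CZ} introduced a variant that takes \'etale covers into account.

\begin{defi}
Let $X$ be a normal geometrically integral variety over a field $F$ of characteristic zero. We say that $X$ has {\bf HP (resp. WHP) over $F$} if the set
$$X(F)\setminus\bigcup_{i\in I}g_i(Y_i(F))$$
is Zariski dense in $X$ for every finite family $(g_i:Y_i\to X)_{i\in I}$ of covers of degree at least $2$ (resp. of ramified covers). We say that $X$ has {\bf HP (resp. WHP) potentially} if $X_L$ has this property over $L$ for some finite extension $L/F$.
\end{defi}

Thus HP, the Hilbert property, says that $X(F)$ is not thin. Fano varieties are simply connected, and they are special in the sense of Campana \cite{Cam04}. The conjectures of Campana and of Corvaja and Zannier (cf. \cite[Conjecture 1.7]{CDJLZ}, \cite[Section 1.6]{FJ}) therefore contain the following statement.

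\begin{conj}\label{conj:fano}
Every smooth Fano variety over a finitely generated field of characteristic zero has HP potentially.
\end{conj}

Over a number field, HP is also the hypothesis under which the thin set version of Manin's conjecture is formulated (cf. \cite{LST}). Conjecture \ref{conj:fano} holds for geometrically rational varieties by Hilbert's theorem, so the first open dimension is three. There the weaker question of potential density is well understood. Harris and Tschinkel \cite{HT} settled it over number fields for smooth quartics, and Bogomolov and Tschinkel \cite{BT} settled it for double Veronese cones, i.e. for del Pezzo threefolds of degree one. All other smooth Fano threefolds are geometrically unirational, with the possible exception of sextic double solids. For those, Cheltsov and Tschinkel \cite{CT} have recently found the first smooth examples with potentially dense rational points.

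The usual methods for proving density do not give HP. The points that come from a generically finite parametrization of degree at least $2$ form a thin set. So do the points on those fibres of an elliptic fibration that meet a fixed multisection of degree at least $2$ in a rational point. HP is known for smooth cubic hypersurfaces with a rational point over number fields (Swinnerton-Dyer \cite{SD} for surfaces, Demeio \cite{Dem} in general) and for certain del Pezzo varieties (Streeter \cite{Str}). We refer to \cite{FJ} for a survey.

For surfaces there is a method that uses several elliptic fibrations at once. It is due to Corvaja and Zannier \cite{CZ} and was developed by Demeio \cite{Dem}, who proved the following. Let $X$ be a smooth projective surface over a number field $K$ with at least two elliptic fibrations over $\Pp^1_K$. If $X(K)$ is Zariski dense, and if the complement of the curves that are vertical for all these fibrations is simply connected, then $X$ has HP. Versions over finitely generated fields, and for more general families of curves on surfaces, can be found in \cite{GM} and \cite{DSW}.

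\subsection{Main results}

Our first theorem proves Conjecture \ref{conj:fano} in coindex at most three, apart from one family in each dimension.

\begin{thm}\label{thm:1} (cf. Section \ref{sec:fano})
Let $K$ be a finitely generated field of characteristic zero. Let $X$ be a smooth Fano variety over $K$ of dimension $n\ge 3$ and index at least $n-2$. Assume that $X_\oK$ is not a double cover of $\Pp^n$ branched along a sextic hypersurface. Then $X$ has HP potentially.
\end{thm}

For $n=3$ the condition on the index is empty. Hence Conjecture \ref{conj:fano} holds for every smooth member of $104$ of the $105$ deformation families of Fano threefolds.

\begin{coro}\label{coro:three}
Over a finitely generated field of characteristic zero, every smooth Fano threefold that is not geometrically a sextic double solid has HP potentially.
\end{coro}

A smooth quartic of dimension $n\ge 3$ has index $n-2$, so we obtain the following strengthening of the theorem of Harris and Tschinkel.

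\begin{coro}\label{coro:quartic}
Over a finitely generated field of characteristic zero, every smooth quartic hypersurface of dimension at least $3$ has HP potentially.
\end{coro}

\begin{rema}
We use neither unirationality nor the density theorems of \cite{HT} and \cite{BT}; the latter are consequences of Theorem \ref{thm:1}. To our knowledge, potential HP was not previously known for the general quartic threefold or the general double Veronese cone. Sextic double solids remain open. For the general one not even potential density is known, and Section \ref{sec:open} explains why our method does not reach them.
\end{rema}

Theorem \ref{thm:1} rests on a general criterion, which we state in the following terms.

\begin{defi}\label{defi:low}
Let $X$ be a smooth projective geometrically integral variety of dimension $n\ge2$ over a field $F$ of characteristic zero. A {\bf low genus fibration} on $X$ is a dominant rational map $f:X\rat B$ such that $R(X)/R(B)$ is the function field of a geometrically integral curve of genus at most $1$. A prime divisor $D$ of $X_\oF$ is {\bf horizontal over $f$} if the valuation $\ord_D$ is trivial on $R(B)$, i.e. if $f$ maps $D$ dominantly to $B_\oF$. Otherwise $D$ is {\bf vertical over $f$}.
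\end{defi}

\begin{thm}\label{thm:2} (cf. Section \ref{sec:criterion})
Let $K$ be a finitely generated field of characteristic zero and $X$ a smooth projective geometrically integral $K$-variety of dimension at least $2$. Let $U$ be a dense open subset of $X_\oK$ and $\FF$ a set of low genus fibrations on $X_\oK$. Assume that every prime divisor of $X_\oK$ that meets $U$ is horizontal over some member of $\FF$.
\begin{enumerate}
\item[(a)] If $U$ is simply connected, then $X$ has HP potentially.
\item[(b)] If $U=X_\oK$, then $X$ has WHP potentially.
\item[(c)] If all members of $\FF$ are defined over $K$ and $X(K)$ is Zariski dense, then the conclusions of (a) and (b) hold over $K$ itself.
\end{enumerate}
\end{thm}

Part (c) extends Demeio's theorem to arbitrary dimension. In (a) and (b) nothing is assumed about rational points, and $\FF$ may be infinite. Part (c) also gives a positive answer to \cite[Question-Conjecture 1]{CZ}, with no extension of the ground field, for two classes of Fano varieties.

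\begin{coro}\label{coro:ground} (cf. Section \ref{sec:fano})
Let $K$ be a finitely generated field of characteristic zero and $n\ge3$. Let $X$ be a double cover of $\Pp^n_K$ branched along a smooth quartic, or a smooth $n$-dimensional intersection of $\Gr(2,5)\subset\Pp^9_K$ with a quadric and $5-n$ hyperplanes. If $X(K)$ is Zariski dense, then $X$ has HP over $K$.
\end{coro}

\subsection{Strategy and outline of the paper}

Consider a low genus fibration and a finite family of covers of $X$. A cover that is branched along a horizontal divisor induces ramified covers of the general fibre, and Faltings' theorem applies to these. Other covers may induce \'etale covers of the fibre, and then all rational points of the fibre may lift. But a rational point that does not lift to an \'etale cover of an elliptic curve lies in a whole coset of points that do not lift. We can therefore move a rational point along the fibres of several fibrations in turn. Each move gets rid of further covers and keeps the earlier gains. For surfaces this is the mechanism of \cite{CZ} and \cite{Dem}.

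Two problems remain. We need a rational point in general position to start from, and all fibrations that we use must be defined over one finite extension, independent of the covers. We solve both with one lemma: under the hypothesis of Theorem \ref{thm:2}, a fixed finite sequence of fibrations joins two general points of $X$ by a chain of fibres (cf. Lemma \ref{lemm:finite}). Merel's theorem then spreads a single algebraic point to a dense set of points over the same field.

To deduce Theorem \ref{thm:1} we have to show that a given prime divisor on a Fano variety is horizontal over some low genus fibration. This can fail on a quartic threefold for the projections from lines, which are the fibrations we use. We show that it fails for at most one divisor, and that the complement of this divisor is simply connected.

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:covers} treats covers and Section \ref{sec:chains} treats chains of fibres. Theorem \ref{thm:2} is proved in Section \ref{sec:criterion}. The fibrations are constructed in Section \ref{sec:constr}, and Theorem \ref{thm:1} is proved in Section \ref{sec:fano}. Section \ref{sec:open} discusses the remaining family.

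\section*{Notation}

Throughout, $K$ is a finitely generated field of characteristic zero, $F$ is any field of characteristic zero, and $k$ is an algebraically closed field of characteristic zero. A {\bf variety} is an integral separated scheme of finite type over a field, and $R(X)$ is its function field. A variety is {\bf nice} if it is smooth, projective and geometrically integral. A {\bf cover} is a finite surjective morphism of normal varieties. A $k$-variety is {\bf simply connected} if its \'etale fundamental group is trivial. A {\bf general} point is a point of a suitable dense open subset. A nice variety $X$ is {\bf Fano} if $-K_X$ is ample. Its {\bf index} $r$ is the largest integer that divides $-K_X$ in the geometric Picard group, and its {\bf coindex} is $\dim X+1-r$. We write line bundles additively.

A normal $F$-variety with an $F$-rational point is geometrically integral. So in the definitions of HP and WHP it suffices to consider geometrically integral $Y_i$.

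\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on curves of genus at most one}

We need the following well-known consequence of Merel's theorem.

\begin{lemm}\label{lemm:merel}
For every $\delta\ge1$ there is an integer $N\ge1$ that annihilates the torsion subgroup of $E(L)$ for every extension $L/K$ of degree at most $\delta$ and every elliptic curve $E/L$.
\end{lemm}

\begin{proof}
Let $K$ have degree $m$ over a purely transcendental field $\Qq(t_1,\dots,t_r)$. The curve $E$ extends to an elliptic curve over a connected scheme $S$ with function field $L$ that is finite \'etale of degree at most $m\delta$ over a dense open subset of $\Aa^r_\Qq$. Let $s\in S$ lie over a $\Qq$-rational point. Then $[\Qq(s):\Qq]\le m\delta$. The torsion subschemes of the family are finite \'etale over the normal scheme $S$, so the torsion subgroup of $E(L)$ embeds into $E_s(\Qq(s))$. The torsion subgroup of the latter has order bounded in terms of $m\delta$ by \cite{Mer}.
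\end{proof}

The next lemma is the arithmetic step in the arguments of \cite{CZ} and \cite[Section 4]{Dem}.

\begin{lemm}\label{lemm:curve}
Let $C$ be a nice $K$-curve of genus at most $1$ with $C(K)$ infinite, and let $x\in C(K)$. Let $(h_i:C_i\to C)_{i\in I}$ be a finite family of covers. Assume for every $i$ that $h_i$ is ramified or that $x\notin h_i(C_i(K))$. Then $C(K)\setminus\bigcup_{i\in I}h_i(C_i(K))$ is infinite.
\end{lemm}

\begin{proof}
We may assume that every $C_i$ has a rational point $c_i$, and hence is nice. No $h_i$ is an isomorphism. If $C\cong\Pp^1_K$, the assertion is therefore Hilbert's irreducibility theorem for $K$.

Let $C$ have genus $1$ and take $x$ as its origin. If $h_i$ is ramified, then $C_i$ has genus at least $2$, and $C_i(K)$ is finite by Faltings' theorem \cite[Chapter VI]{FW}. If $h_i$ is \'etale, then $(C_i,c_i)$ is an elliptic curve and $h_i=h_i(c_i)+\varphi_i$ for an isogeny $\varphi_i$. Thus $h_i(C_i(K))$ is a coset of the subgroup $\varphi_i(C_i(K))$. This coset does not contain the origin, so it is disjoint from the subgroup. The subgroup contains $\deg(h_i)\,C(K)$, as the dual isogeny shows. Put $m=\prod_i\deg(h_i)$. Then all but finitely many points of the infinite group $mC(K)$ have the required property.
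\end{proof}

\subsection{Preliminaries on low genus fibrations}

\begin{rema}\label{rema:stein}
Let $X$ be a nice $F$-variety of dimension $n$ and $\varphi:X\rat B'$ a dominant rational map with $\dim B'=n-1$. Assume that all irreducible components of a general geometric fibre of $\varphi$ have geometric genus at most $1$. Choose a variety $B$ whose function field is the algebraic closure of $R(B')$ in $R(X)$. Then $X\rat B$ is a low genus fibration, which we call {\bf induced by $\varphi$}. A valuation is trivial on $R(B)$ if and only if it is trivial on $R(B')$. Hence the horizontal prime divisors are those that dominate $B'$.
\end{rema}

\begin{setup}\label{setup:model}
Let $f:X\rat B$ be a low genus fibration on a nice $F$-variety. We spread out the smooth projective model of its generic fibre. This gives a smooth dense open subset $B_0$ of $B$ and a smooth projective morphism $p:\CC\to B_0$ whose fibres are nice curves of genus at most $1$. We identify a dense open subset $U_f$ of $X$ with an open subset of $\CC$ in such a way that $f=p$ on $U_f$. For $x\in U_f$ we put $C_x=p^{-1}(f(x))$.
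\end{setup}

We call a dense open subset $V$ of $X$ {\bf adapted to $f$} if $f$ restricts to a smooth morphism $V\to B$ whose non-empty fibres are geometrically integral. The set $U_f$ is adapted to $f$, and so is every dense open subset of an adapted set.

\begin{lemm}\label{lemm:rank}
Consider Setup \ref{setup:model} with $F=K$, and let $\delta\ge1$. There is a dense open subset $V$ of $U_f$ such that $C_x(L)$ is infinite for every extension $L/K$ of degree at most $\delta$ and every $x\in V(L)$.
\end{lemm}

\begin{proof}
In genus $0$ we can take $V=U_f$. Let the genus be $1$, and let $J=\Pic^0_{\CC/B_0}$. Choose a line bundle $H$ on $\CC$ of positive degree $d$ on the fibres, and consider the $B_0$-morphism
$$\alpha:\CC\to J,\qquad x\mapsto \OO_{C_x}(d\cdot x)-H|_{C_x}.$$
On each geometric fibre $\alpha$ is multiplication by $d$ up to translation, so $\alpha$ is finite. Let $N$ be as in Lemma \ref{lemm:merel}. Then $\alpha^{-1}(J[N])$ is finite over $B_0$, and $V=U_f\setminus\alpha^{-1}(J[N])$ is dense and open. For $x\in V(L)$ the point $\alpha(x)\in J_{f(x)}(L)$ has infinite order. The curve $C_x$ has the rational point $x$, so it is isomorphic to $J_{f(x)}$ over $L$.
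\end{proof}

\section{Horizontal covers}\label{sec:covers}

Let $f$ be a low genus fibration on a nice $K$-variety $X$. A cover $g:Y\to X$ is {\bf horizontal over $f$} if the branch locus of $g_\oK$ contains a prime divisor that is horizontal over $f$. The following lemma is the case of relative dimension one of a general fact on horizontal covers (cf. \cite[Section 4]{Dem} for surfaces and \cite[Section 3]{Pet} in general). We give the short proof.

\begin{lemm}\label{lemm:hor}
Consider Setup \ref{setup:model} with $F=K$. Let $g:Y\to X$ be a cover and $\YY$ the normalization of $\CC$ in $R(Y)$. There is a dense open subset $B_g$ of $B_0$ such that the following holds for all $b\in B_g(K)$.
\begin{enumerate}
\item[(a)] The fibre $\YY_b$ is a smooth projective curve, possibly disconnected, and is finite over $\CC_b$. A point of $(U_f\cap\CC_b)(K)$ lifts to $Y(K)$ if and only if it lifts to $\YY_b(K)$.
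\item[(b)] If $g$ is horizontal over $f$, then every connected component of $\YY_b$ is ramified over $\CC_b$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\eta$ be the generic point of $B$. The curve $\YY_\eta$ is normal, hence smooth. So $\YY$ is smooth and projective over a dense open subset $B_g$ of $B_0$, and we restrict everything to $B_g$. Over $U_f$ both $Y$ and $\YY$ are the normalization in $R(Y)$. This proves (a).

Let $g$ be horizontal. Then the branch locus of $g$ contains a prime divisor of $X$ whose local ring contains $R(B)$. This valuation ring is the local ring of a closed point of $\CC_\eta$, and $\YY_\eta\to\CC_\eta$ is ramified over that point. Hence the support $T$ of $\Omega_{\YY/\CC}$ meets $\YY_\eta$. Let $\YY\to B'\to B_g$ be the Stein factorization. The scheme $B'$ is integral and finite over $B_g$, so its generic point is the only point over $\eta$. The image of $T$ in $B'$ is closed and contains this point, hence it is all of $B'$. Thus $T$ meets every connected component of $\YY_b$. Now (b) follows because $\Omega_{\YY/\CC}$ commutes with base change.
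\end{proof}

\begin{prop}\label{prop:avoid}
Let $X$ be a nice $K$-variety with $X(K)$ Zariski dense, and let $f_1,\dots,f_r$ be low genus fibrations on $X$. Let $(g_i:Y_i\to X)_{i\in I}$ be a finite family of covers, each of which is horizontal over at least one $f_j$. Then $X(K)\setminus\bigcup_{i\in I}g_i(Y_i(K))$ is Zariski dense in $X$.
\end{prop}

\begin{proof}
Let $V$ be a dense open subset of $X$. We shrink $V$ so that, for every $j$, it satisfies Lemma \ref{lemm:rank} for $f_j$ with $\delta=1$, and $f_j(V)$ lies in the open sets that Lemma \ref{lemm:hor} attaches to $f_j$ and the $g_i$.

Let $I_j$ be the set of all $i\in I$ such that $g_i$ is horizontal over one of $f_1,\dots,f_j$. Then $I_0=\emptyset$ and $I_r=I$. We construct points
$$x_j\in V(K)\setminus\bigcup_{i\in I_j}g_i(Y_i(K)),\qquad j=0,\dots,r.$$
Let $x_0\in V(K)$ be arbitrary. Suppose that $x_{j-1}$ has been found, and let $C$ be the fibre through $x_{j-1}$ of the model of $f_j$. Then $C(K)$ is infinite. For $i\in I_j$ consider the connected components of the curve over $C$ that Lemma \ref{lemm:hor} attaches to $g_i$. If $i\in I_{j-1}$, they have no rational point above $x_{j-1}$. If $i\in I_j\setminus I_{j-1}$, they are all ramified over $C$. By Lemma \ref{lemm:curve}, infinitely many points of $C(K)$ lift to none of these components. The set $C\setminus V$ is finite because $x_{j-1}\in V$. So one of these points lies in $V$, and by Lemma \ref{lemm:hor}(a) we can take it as $x_j$. The point $x_r$ proves the proposition.
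\end{proof}

\section{Chains of fibres}\label{sec:chains}

In this section $X$ is a nice $k$-variety. Let $\sigma=(f_1,\dots,f_r)$ be a finite sequence of low genus fibrations $f_j:X\rat B_j$, with repetitions allowed. For $V$ adapted to all $f_j$ we define the scheme of {\bf chains}
$$W_\sigma(V)=\{(x_0,\dots,x_r)\in V^{r+1}: f_j(x_{j-1})=f_j(x_j)\text{ for }1\le j\le r\}.$$
Forgetting the last point of a chain is a base change of $f_r:V\to B_r$. It is smooth and surjective with geometrically integral fibres. By induction $W_\sigma(V)$ is a variety. Shrinking $V$ replaces it by a dense open subset.

Let $Z_\sigma\subset X\times X$ be the closure of the image of $W_\sigma(V)$ under $(x_0,x_r)$, with its reduced structure. It is irreducible, does not depend on $V$, and contains the diagonal. Repeating the last point of a chain shows that $Z_\sigma\subset Z_{(\sigma,f)}$ for every further low genus fibration $f$. We call $\sigma$ {\bf connecting} if $Z_\sigma=X\times X$.

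The next proposition is a variant of the construction of quotients by chains of curves (cf. \cite{Cam81}, \cite[Section IV.4]{Kol}).

\begin{prop}\label{prop:chains}
Let $\FF$ be a non-empty set of low genus fibrations $f:X\rat B_f$ such that $\bigcap_{f\in\FF}R(B_f)=k$ inside $R(X)$. Then some finite sequence of members of $\FF$ is connecting.
\end{prop}

\begin{proof}
Choose a sequence $\sigma$ in $\FF$ for which $Z=Z_\sigma$ has maximal dimension. Let $f\in\FF$. Then $Z_{(\sigma,f)}=Z$. Let $V$ be adapted to $f$ and to all members of $\sigma$, and consider the smooth morphism
$$q=\mathrm{Id}\times f:X\times V\to X\times B_f.$$
Let $S\subset X\times B_f$ be the image of $W_\sigma(V)$ under $(x_0,f(x_r))$, and let $Z'$ be its closure with the reduced structure. The image of $W_{(\sigma,f)}(V)$ in $X\times V$ is $q^{-1}(S)$. As $q$ is smooth, $q^{-1}(Z')$ is reduced and $q^{-1}(S)$ is dense in it. Therefore
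\begin{equation}\label{eq:descent}
Z\cap(X\times V)=q^{-1}(Z')
\end{equation}
as schemes.

The generic fibre of the second projection $Z\to X$ is a closed subscheme of $X_{R(X)}$. It defines a morphism $\Spec R(X)\to\mathrm{Hilb}_{X/k}$. By \eqref{eq:descent} this morphism factors through $\Spec R(B_f)$ for every $f\in\FF$. So the residue field of its image is contained in every $R(B_f)$, and hence equals $k$. This means that the generic fibre is $T_{R(X)}$ for a closed subscheme $T$ of $X$. Since $Z$ is irreducible and dominates the second factor, we get $Z=T\times X$ as sets. But $Z$ contains the diagonal, so $T=X$.
\end{proof}

\begin{lemm}\label{lemm:finite}
Let $U$ be a dense open subset of $X$ and $\FF$ a set of low genus fibrations on $X$. Assume that every prime divisor meeting $U$ is horizontal over some member of $\FF$. Then there is a connecting sequence $(f_1,\dots,f_r)$ in $\FF$ such that every prime divisor meeting $U$ is horizontal over some $f_j$.
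\end{lemm}

\begin{proof}
Suppose that a non-constant function $h$ lies in $R(B_f)$ for all $f\in\FF$. The divisors of zeros of the functions $h-c$, for $c\in k$, are non-zero and pairwise without common components. So one of them has a component $D$ that meets $U$. Then $\ord_D(h-c)>0$, and $D$ is vertical over all $f\in\FF$. This contradicts the assumption. Hence Proposition \ref{prop:chains} gives a connecting sequence $\sigma$ in $\FF$.

Let $V$ be adapted to all members of $\sigma$. The image of $W_\sigma(V)$ contains a dense open subset of $X\times X$. Let $V_0\subset V$ be the image of this subset under the first projection. It is open, and for $x_0\in V_0(k)$ the end points of the chains starting at $x_0$ are dense in $X$.

Let $D$ be a prime divisor that meets $V$ and is vertical over a member $f$ of $\sigma$. Let $T$ be the closure of $f(D\cap V)$. It is an irreducible proper closed subset of $B_f$. The morphism $f|_V$ is open and its non-empty fibres are irreducible. So $(f|_V)^{-1}(T)$ is an irreducible proper closed subset of $V$ that contains $D\cap V$, and the two sets coincide. Thus $D\cap V$ is a union of fibres of $f|_V$.

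Now suppose that $D$ is vertical over all members of $\sigma$. Then every chain that starts in $D$ stays in $D$, so $D$ does not meet $V_0$. Hence there are only finitely many such $D$. For each of them that meets $U$, append to $\sigma$ a member of $\FF$ over which it is horizontal. The longer sequence is still connecting.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:criterion}

\begin{prop}\label{prop:dense}
Let $X$ be a nice $K$-variety and $(f_1,\dots,f_r)$ a sequence of low genus fibrations on $X$ that is connecting over $\oK$. Then $X(L)$ is Zariski dense in $X$ for some finite extension $L/K$.
\end{prop}

\begin{proof}
Choose a dominant generically finite map $X\rat\Pp^n_K$, and let $\delta$ be its degree. Its fibres over general rational points show that every dense open subset of $X$ has a closed point of degree at most $\delta$.

Let $V$ be a dense open subset of $X$ that satisfies Lemma \ref{lemm:rank} with this $\delta$ for all $f_j$. The variety of chains in $V$ is defined over $K$ and dominates $X\times X$. So, as in the proof of Lemma \ref{lemm:finite}, there is a dense open subset $V_0$ of $V$ such that the chains starting at any geometric point of $V_0$ have dense end points. Choose $L/K$ of degree at most $\delta$ and $x_0\in V_0(L)$.

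For $0\le j\le r$ let $W_j$ be the $L$-variety of chains $(x_0,x_1,\dots,x_j)$ for $(f_1,\dots,f_j)$ with this starting point. The morphism $W_j\to W_{j-1}$ is smooth and surjective, hence open. Its fibre over an $L$-point $(x_0,\dots,x_{j-1})$ is the intersection of $V$ with the fibre of $f_j$ through $x_{j-1}\in V(L)$. By Lemma \ref{lemm:rank} this is a geometrically integral curve with infinitely many $L$-points. Hence $W_j(L)$ is dense in $W_j$ if $W_{j-1}(L)$ is dense in $W_{j-1}$. As $W_0=\Spec L$, the set $W_r(L)$ is dense in $W_r$. Finally, $W_r$ dominates $X_L$ through the end point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $(f_1,\dots,f_r)$ be the sequence that Lemma \ref{lemm:finite} provides on $X_\oK$. It is defined over a finite extension of $K$. By Proposition \ref{prop:dense} there is a finite extension $L/K$ over which all $f_j$ are defined and for which $X(L)$ is Zariski dense. In the situation of (c) we take $L=K$.

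Let $g:Y\to X_L$ be a cover with $Y$ geometrically integral. Assume in case (a) that $\deg g\ge2$, and in case (b) that $g$ is ramified. In both cases $g_\oK$ is not \'etale over $U$. By purity its branch locus has pure codimension one, so it contains a prime divisor that meets $U$. Hence $g$ is horizontal over some $f_j$. Proposition \ref{prop:avoid}, applied over $L$, now shows that $X_L$ has HP in case (a) and WHP in case (b).
\end{proof}

\section{Construction of low genus fibrations}\label{sec:constr}

\subsection{Zero loci of vector bundles}

The first construction generalizes the plane sections of a cubic hypersurface (cf. \cite[Section 3]{Dem}).

\begin{prop}\label{prop:bundle}
Let $X$ be a nice $F$-variety of dimension $n\ge2$. Let $E$ be a globally generated vector bundle of rank $n-1$ on $X$ such that
$$(K_X+c_1(E))\cdot c_{n-1}(E)\le0.$$
Then every prime divisor $D$ of $X_\oF$ with $D\cdot c_{n-1}(E)>0$ is horizontal over a low genus fibration defined over $F$.
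\end{prop}

\begin{proof}
Let $P$ be the projective space of lines in $H^0(X_\oF,E)$, and let $I\subset X_\oF\times P$ be the scheme of pairs $(x,[s])$ with $s(x)=0$. It is a projective bundle over $X_\oF$, so it is smooth and irreducible of dimension $\dim P+1$. The preimage of $D$ in $I$ has dimension $\dim P$. Hence there is a dense open subset $P_0$ of $P$ over which $I$ is smooth and the preimage of $D$ is finite. For $[s]\in P_0$ the zero scheme $Z(s)$ has class $c_{n-1}(E)$. As $D\cdot c_{n-1}(E)>0$, it is a non-empty smooth curve, and $Z(s)\cap D$ is finite and non-empty. Since $I$ is irreducible, the Stein factorization of $I\to P$ over $P_0$ shows that all connected components of $Z(s)$ have the same genus. By adjunction the canonical class of $Z(s)$ has degree $(K_X+c_1(E))\cdot c_{n-1}(E)\le0$. So this genus is at most $1$.

Choose $s_0\in H^0(X,E)$ with $[s_0]\in P_0$, and a geometric point $x\in Z(s_0)\cap D$. Choose $s_1,\dots,s_{n-1}\in H^0(X,E)$ whose values at $x$ form a basis of the fibre $E(x)$. Let $M$ be the span of $s_0,\dots,s_{n-1}$. On the open neighbourhood of $x$ where $M$ generates $E$, the rule
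$$\varphi(y)=\ker(M\to E(y))$$
defines a morphism to the projective space $\Pp^{n-1}$ of lines in $M$. Its fibre over $[s]$ is the part of $Z(s)$ in this neighbourhood. The point $x$ is isolated in its fibre of $\varphi|_D$, so $D$ dominates $\Pp^{n-1}$. A general point of $\Pp^{n-1}$ lies in $P_0$, because $[s_0]$ does. Now apply Remark \ref{rema:stein}.
\end{proof}

\begin{coro}\label{coro:lines}
Let $X$ be a nice $F$-variety of dimension $n\ge2$. Let $A_1,\dots,A_m$ be globally generated line bundles on $X$ whose sum is ample. Assume that
$$(K_X+A_{i_1}+\dots+A_{i_{n-1}})\cdot A_{i_1}\cdots A_{i_{n-1}}\le0$$
for all indices $i_1,\dots,i_{n-1}$, not necessarily distinct. Then every prime divisor of $X_\oF$ is horizontal over a low genus fibration defined over $F$.
\end{coro}

\begin{proof}
We have $D\cdot(A_1+\dots+A_m)^{n-1}>0$ for every prime divisor $D$. So $D\cdot A_{i_1}\cdots A_{i_{n-1}}>0$ for some indices. Apply Proposition \ref{prop:bundle} to $A_{i_1}\oplus\dots\oplus A_{i_{n-1}}$.
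\end{proof}

\begin{coro}\label{coro:grass}
Let $X$ be a nice $F$-variety of dimension $n$ and geometric Picard rank $1$, with $-K_X=(n-2)H$ and $H$ ample and globally generated. Let $G$ be a vector bundle on $X$ of rank $e$, where $2\le e\le n-1$, with $\det G=H$. Assume that $G$ is generated by a space of sections each of which vanishes at some geometric point. Then every prime divisor of $X_\oF$ is horizontal over a low genus fibration defined over $F$.
\end{coro}

\begin{proof}
The zero scheme of a general section in this space has codimension $e$ and is non-empty. So $c_e(G)$ is the class of a non-zero effective cycle. Put $E=G\oplus H^{\oplus(n-1-e)}$. Then $c_{n-1}(E)=c_e(G)\cdot H^{n-1-e}$ has positive intersection number with every ample divisor, and $K_X+c_1(E)=(2-e)H$. Every prime divisor is ample, so Proposition \ref{prop:bundle} applies.
\end{proof}

\subsection{Projections from linear subspaces}

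\begin{setup}\label{setup:proj}
Let $X$ be a nice $k$-variety of dimension $n\ge3$. Let $Q\subset\Pp^{n+m}$ be a hypersurface and $\nu:X\to Q$ a finite morphism of one of the following types.
\begin{enumerate}
\item[(a)] $m=1$, the hypersurface $Q=X$ is a quartic, and $\nu$ is the identity.
\item[(b)] $m=1$, the hypersurface $Q$ is a smooth quadric, and $\nu$ is a double cover branched along the intersection of $Q$ with a quartic.
\item[(c)] $m=2$, and $\nu$ is the inclusion of a complete intersection of a quadric $Q$ and a cubic.
\item[(d)] $m=3$, and $\nu$ is the inclusion of a complete intersection of three quadrics into a singular member $Q$ of the net that they span.
\end{enumerate}
By the Lefschetz theorem $\Pic X$ is generated by $\nu^*\OO(1)$, so every prime divisor of $X$ is ample. As $X$ is smooth, $\nu(X)$ lies in the smooth locus of $Q$. For a linear subspace $\Lambda\subset Q$ of dimension $m$, let $\varphi_\Lambda:X\rat\Pp^{n-1}$ be the composition of $\nu$ with the projection from $\Lambda$.
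\end{setup}

In type (a) these are the fibrations used in \cite{HT}.

\begin{lemm}\label{lemm:proj}
In Setup \ref{setup:proj} let $D$ be a prime divisor such that $\Lambda\cap\nu(D)$ is finite. Then $\varphi_\Lambda$ induces a low genus fibration over which $D$ is horizontal.
\end{lemm}

\begin{proof}
For $t\in\Pp^{n-1}$ let $P_t\supset\Lambda$ be the corresponding linear subspace of dimension $m+1$. For general $t$ we have $Q\cap P_t=\Lambda+Q_t$ as divisors on $P_t$. Here $Q_t$ is a plane cubic in type (a), and a linear subspace of dimension $m$ in the other types.

Let $y\in\Lambda$ be a smooth point of $Q$. If $y\in Q_t$, then $Q\cap P_t$ is singular at $y$, so $P_t$ lies in the tangent hyperplane of $Q$ at $y$. This fails for general $t$. Hence, for general $t$, the set $Q_t$ misses the finite set $\Lambda\cap\nu(D)$.

Put $\Gamma_t=\nu^{-1}(Q_t)$. In types (c) and (d) it is cut out in $Q_t\cong\Pp^m$ by $m-1$ equations. So in all types $\dim\Gamma_t\ge1$, and $\Gamma_t$ meets the ample divisor $D$ in some point $x$. For general $t$ we have $\nu(x)\notin\Lambda$, and then $\varphi_\Lambda(x)=t$. Thus $D$ dominates $\Pp^{n-1}$.

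In particular $\varphi_\Lambda$ is dominant, and its general fibre $\Gamma_t\setminus\nu^{-1}(\Lambda)$ is a curve. Also $\dim\nu^{-1}(\Lambda)\le1$, because this set meets $D$ in finitely many points. So $\Gamma_t$ is a curve. It is a plane cubic in types (a) and (c). It is given by $w^2=$ (binary quartic form) in type (b), and it is a complete intersection of two quadrics in $\Pp^3$ in type (d). The components of such curves have geometric genus at most $1$. We conclude by Remark \ref{rema:stein}.
\end{proof}

\begin{prop}\label{prop:quadric}
In types (b), (c) and (d), every prime divisor of $X$ is horizontal over a low genus fibration.
\end{prop}

\begin{proof}
The quadric $Q$ is irreducible. Its rank $\rho$ is at most $n+2$ in type (b) and at most $n+3$ in types (c) and (d), so $\rho\le2n$. The maximal linear subspaces of $Q$ have dimension $n+m-\lceil\rho/2\rceil\ge m$, and they are not contained in the singular locus. Hence $Q$ contains a linear subspace $\Lambda_0$ of dimension $m$ that meets the smooth locus.

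The identity component of the group of projective transformations preserving $Q$ acts transitively on the smooth locus. That locus has dimension $n+m-1$, and it contains $\nu(D)$ for every prime divisor $D$ of $X$. Since $\dim\nu(D)=n-1$, Kleiman's theorem \cite{Kle} shows that a general translate $\Lambda$ of $\Lambda_0$ meets $\nu(D)$ in a finite set. Now apply Lemma \ref{lemm:proj}.
\end{proof}

Quartics need more care, because all lines of a quartic threefold may lie on one surface.

\begin{lemm}\label{lemm:affine}
Let $X\subset\Pp^4_k$ be a smooth quartic threefold and $H$ any hyperplane. Then $X\setminus H$ is simply connected.
\end{lemm}

\begin{proof}
We may assume $k=\Cc$. Let $Y\to X\setminus H$ be a connected finite \'etale cover. The Gauss map of a smooth hypersurface of degree at least $2$ is finite, so $X\cap H$ has only finitely many singular points. For a general hyperplane $H'$, the surface $S=X\cap H'$ and the curve $S\cap H$ are therefore smooth. Moreover the preimage of $S\setminus H$ in $Y$ is irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}. So it suffices to show that $S\setminus H$ is simply connected.

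The pairs consisting of a smooth quartic surface and a smooth plane section form a connected family. By Ehresmann's theorem $S\setminus H$ is therefore diffeomorphic to the surface $x^4+y^4+z^4=1$ in $\Cc^3$. This surface is the Milnor fibre of an isolated singularity, so it has the homotopy type of a bouquet of $2$-spheres (cf. \cite[Theorem 6.5]{Mil}).
\end{proof}

\begin{prop}\label{prop:quartic}
Let $X\subset\Pp^{n+1}_k$ be a smooth quartic with $n\ge3$. There is a simply connected dense open subset $U$ of $X$ such that every prime divisor meeting $U$ is horizontal over a low genus fibration.
\end{prop}

\begin{proof}
Let $\Lambda\subset X$ be a line. By Lemma \ref{lemm:proj}, the projection $\varphi_\Lambda$ induces a low genus fibration, and every prime divisor that does not contain $\Lambda$ is horizontal over it. Call a prime divisor {\bf bad} if it is vertical over all these fibrations. A bad divisor contains every line of $X$. If there is no bad divisor, we take $U=X$, which is simply connected.

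Let $n\ge4$. The lines of $X$ through a given point are cut out by three equations in a projective space of dimension $n-1\ge3$. So the lines cover $X$, and there is no bad divisor.

Let $n=3$, and let $D$ be bad. The scheme of lines on $X$ is non-empty and has dimension at least $1$ (cf. \cite[Section V.4]{Kol}). So $D$ is the closure of the union of the infinitely many lines of $X$, and it is the only bad divisor. We claim that $D$ lies in a hyperplane.

Suppose that $X$ contains disjoint lines $\Lambda$ and $\Lambda'$. The closure of $\varphi_\Lambda(D\setminus\Lambda)$ is irreducible of dimension at most $1$, and it contains the line $\varphi_\Lambda(\Lambda')$. So it equals this line, and $D$ lies in the hyperplane spanned by $\Lambda$ and $\Lambda'$. Suppose instead that any two lines of $X$ meet. Then they all lie in one plane or all pass through one point. The first case is impossible: $X$ would contain the plane, whereas $\Pic X$ is generated by $\OO(1)$. In the second case all lines, and hence $D$, lie in the tangent hyperplane at the common point. This proves the claim.

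Let $H$ be a hyperplane containing $D$. Then $U=X\setminus H$ meets no bad divisor, and it is simply connected by Lemma \ref{lemm:affine}.
\end{proof}

\subsection{Del Pezzo varieties of degree one}

Curves tangent to a branch divisor are a familiar source of curves of genus one (cf. \cite{BT}, \cite{CT}). In the present case those tangent at one fixed point are the fibres of a rational map.

\begin{prop}\label{prop:veronese}
Let $n\ge3$, and let $X\subset\Pp(1,\dots,1,2,3)$ be a smooth hypersurface over $k$ given by
$$w^2=z^3+a(x_0,\dots,x_{n-1})z+b(x_0,\dots,x_{n-1}),$$
where $a$ and $b$ are forms of degree $4$ and $6$. Then every prime divisor of $X$ is horizontal over a low genus fibration.
\end{prop}

\begin{proof}
The projection $\pi:X\rat\Pp^{n-1}$ to the coordinates $x_i$ is defined outside one point, and its fibres are Weierstrass cubics. So it is a low genus fibration. Let $D$ be a prime divisor that is vertical over $\pi$. All fibres of $\pi$ are curves, so the closure of $\pi(D)$ is an irreducible hypersurface $\Delta\subset\Pp^{n-1}$.

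The discriminant $4a^3+27b^2$ is not zero, as $X$ is smooth. Choose a point $p\notin\Delta$ at which it does not vanish. Choose affine coordinates $u=(u_1,\dots,u_{n-1})$ with origin $p$ such that the hyperplane at infinity is not $\Delta$. The part of $X$ over this chart has an equation $w^2=G(u,z)$, and the cubic $G(0,z)$ has a simple root. After adding a suitable polynomial of degree at most $1$ in $u$ to $z$, we have
$$G(u,z)=z^3+a_2(u)z^2+a_4(u)z+a_6(u),$$
where $\deg a_i\le i$ and $a_6$ vanishes to order at least $2$ at $u=0$. Define
$$\varphi=\Bigl(\frac{u_2}{u_1},\dots,\frac{u_{n-1}}{u_1},\frac{z}{u_1^2}\Bigr):X\rat\Aa^{n-1}.$$
On the fibre over $(v_2,\dots,v_{n-1},c)$ we have $u=tv$ and $z=t^2c$, where $t=u_1$ and $v=(1,v_2,\dots,v_{n-1})$. The polynomial $G(tv,t^2c)$ has degree at most $6$ in $t$ and is divisible by $t^2$. So the fibre is birational to
$$(w/t)^2=t^{-2}G(tv,t^2c),$$
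where the right hand side is a polynomial of degree at most $4$ in $t$. Hence $\varphi$ induces a low genus fibration.

It remains to show that $D$ dominates $\Aa^{n-1}$. The map $(u,z)$ is finite on our chart, so it maps $D$ onto the product of the affine part of $\Delta$ with $\Aa^1$. As $p\notin\Delta$, the function $u_1$ is not zero on $\Delta$, and the projection from $p$ is finite on $\Delta$. So $u_2/u_1,\dots,u_{n-1}/u_1$ are algebraically independent in $R(\Delta)$. The function $z/u_1^2$ on $D$ is transcendental over $R(\Delta)$. Thus the components of $\varphi$ are algebraically independent on $D$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:fano}

A {\bf del Pezzo variety} is a nice variety $V$ of dimension $m\ge3$ with $-K_V=(m-1)H$ for an ample $H$. Its degree is $H^m$. If the degree is at least $2$, then $H$ is globally generated. If the degree is $1$, then $V$ is geometrically a hypersurface as in Proposition \ref{prop:veronese} (cf. \cite[Chapter 3]{IP}).

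We use the classification of Kobayashi--Ochiai, Fujita, Iskovskikh, Gushel, Mori--Mukai, Mukai and Wi\'sniewski in the following form.

\begin{fact}\label{fact:class}
Let $X$ be a smooth Fano variety over $k$ of dimension $n\ge3$ and index at least $n-2$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $X$ is rational.
\item[(2)] $X$ is birational to $V$ or to $\Pp^1\times V$ for a del Pezzo variety $V$.
\item[(3)] $X$ is a double cover of $\Pp^n$ branched along a sextic.
\item[(4)] $X$ is as in Setup \ref{setup:proj}.
\item[(5)] $X$ has Picard rank $1$ and $-K_X=(n-2)H$. Moreover $(X,H)$ is a proper intersection of one of the following kinds, with $H$ the hyperplane class:
\begin{itemize}
\item of the cone over $\Gr(2,5)$ with a quadric and $6-n$ hyperplanes, the vertex not lying on $X$;
\item of $\Gr(2,6)$ with $8-n$ hyperplanes;
\item of the Lagrangian Grassmannian $\LG(3,6)$ with $6-n$ hyperplanes, where $n\ge4$.
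\end{itemize}
\item[(6)] $X$ is a threefold in one of the families 2-2, 2-6, 2-8 and 3-1 of Mori and Mukai.
\item[(7)] $X$ is a double cover of $\Pp^2\times\Pp^2$ branched along a divisor of bidegree $(2,2)$.
\end{enumerate}
\end{fact}

This can be read off from \cite[Chapters 3 and 5, and the tables in Chapter 12]{IP}. For Picard rank $1$ and index $n-2$ see also \cite{Muk}, \cite{Mel} and \cite{BKM}. There, genus $2$ gives (3), genera $3,4,5$ give (4), and genera $6,8$ give (5). The threefolds of genus $7,9,10,12$ are rational. For $n\ge4$ genus $9$ gives (5), and genera $7$ and $10$ are rational by \cite{KP}. For threefolds of higher Picard rank see \cite{MM}. The families 2-1, 2-3, 2-5 and 2-11 are blow-ups of del Pezzo threefolds, and all others outside (6) are rational. For $n\ge4$, index $n-2$ and higher Picard rank see \cite{Wis90} and \cite{Wis91}. Apart from (7) and the products $\Pp^1\times V$, these varieties are rational.

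\begin{proof}[Proof of Theorem \ref{thm:1}]
We apply Fact \ref{fact:class} to $X_\oK$. HP is a birational invariant, and a birational map over $\oK$ is defined over a finite extension of $K$. So we may enlarge $K$ and assume that the descriptions in Fact \ref{fact:class} hold over $K$. Smooth Fano varieties over $\oK$ are simply connected. By Theorem \ref{thm:2}(a), such a variety has HP potentially as soon as each of its prime divisors is horizontal over some low genus fibration.

Case (1) is Hilbert's theorem, and case (3) is excluded.

In case (2), Proposition \ref{prop:veronese} applies to $V$ if the degree is $1$. Otherwise Corollary \ref{coro:lines} applies to $V$ with the single line bundle $H$. So $V$ has HP potentially. The same holds for $\Pp^1\times V$, since HP is preserved by products \cite[Corollary 3.4]{BFP}.

Case (4) follows from Propositions \ref{prop:quadric} and \ref{prop:quartic} together with Theorem \ref{thm:2}(a).

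In case (5) let $G$ be the pullback to $X$ of the dual tautological bundle of the Grassmannian. It has determinant $H$ and rank $2$, $2$ and $3$, respectively. It is generated by the linear forms on the underlying vector space. On the ambient variety, the zero locus of a non-zero linear form is the cone over $\Gr(2,4)$, the Grassmannian $\Gr(2,5)$, and $\LG(2,4)$, respectively. These have dimension $5$, $6$ and $3$. The variety $X$ is cut out by $7-n$, $8-n$ and $6-n$ hypersurfaces, respectively, so it meets these zero loci. Hence Corollary \ref{coro:grass} applies.

In case (6) we write $-K_X=A+B$ with $A$ and $B$ globally generated and
\begin{equation}\label{eq:AB}
A^3\le A^2\cdot B,\qquad B^3\le A\cdot B^2.
\end{equation}
These inequalities say that $(K_X+2A)\cdot A^2\le0$ and $(K_X+2B)\cdot B^2\le0$. As $K_X+A+B=0$, Corollary \ref{coro:lines} then applies. Three of the families are the following.
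\begin{itemize}
\item Family 2-2: double covers of $\Pp^1\times\Pp^2$ branched in bidegree $(2,4)$.
\item Family 2-6: divisors of bidegree $(2,2)$ in $\Pp^2\times\Pp^2$, and double covers of a smooth divisor of bidegree $(1,1)$ in $\Pp^2\times\Pp^2$ branched along an anticanonical divisor.
\item Family 3-1: double covers of $\Pp^1\times(\Pp^1\times\Pp^1)$ branched in tridegree $(2,2,2)$.
\end{itemize}
In each of them $X$ maps to a product of two factors of dimension at most $2$. Let $A$ and $B$ be the pullbacks of $\OO(1)$ from these factors, with $\OO(1,1)$ in place of $\OO(1)$ on $\Pp^1\times\Pp^1$. Then $-K_X=A+B$ and $A^3=B^3=0$, which gives \eqref{eq:AB}. A member of family 2-8 is a double cover of the blow-up of $\Pp^3$ in a point, branched along an anticanonical divisor. Let $A$ be the pullback of the class of a plane, and let $B$ be the pullback of the class of the strict transform of a plane through the point. Then $-K_X=A+B$, and we have $A^3=A^2\cdot B=A\cdot B^2=2$ and $B^3=0$. So \eqref{eq:AB} holds again.

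In case (7) let $A$ and $B$ be the pullbacks of $\OO(1)$ from the two factors. Then $-K_X=2A+2B$ and $A^3=B^3=0$. Moreover
$$(K_X+2A+B)\cdot A^2\cdot B=(K_X+A+2B)\cdot A\cdot B^2=-2.$$
So Corollary \ref{coro:lines} applies once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:ground}]
For the double cover we apply Corollary \ref{coro:lines} over $K$ to the pullback of $\OO(1)$. A section of $\Gr(2,5)$ as in the statement is of the first kind in Fact \ref{fact:class}(5), and its tautological bundle is defined over $K$. So Corollary \ref{coro:grass} applies over $K$, as above. In both cases every prime divisor of $X_\oK$ is horizontal over a low genus fibration defined over $K$, and $X_\oK$ is simply connected. The assertion follows from Theorem \ref{thm:2}(c).
\end{proof}

\section{Discussion of an open problem}\label{sec:open}

By Corollary \ref{coro:three}, the three-dimensional case of Conjecture \ref{conj:fano} is now equivalent to the following statement.

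\begin{conj}\label{conj:sextic}
Every smooth sextic double solid over a finitely generated field of characteristic zero has HP potentially.
\end{conj}

\begin{rema}
A smooth sextic double solid in characteristic zero carries no low genus fibration at all. Genus $0$ is excluded by birational rigidity \cite{Isk}, and genus $1$ is excluded by \cite{CP}. So Theorem \ref{thm:2} does not apply to any member of this family. The examples in \cite{CT} are dominated by an elliptic threefold, but through a map of degree greater than $1$. The dense set of rational points obtained from that map is thin. We know of no smooth sextic double solid for which Conjecture \ref{conj:sextic} has been verified.
\end{rema}

\end{document}
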